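\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\newtheorem{Thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem*{Rems}{Remarks}
\newtheorem*{Exs}{Examples}

\title[Cords and Coordinates]{Cords and Coordinates\\
-- A short proof of the Rank Theorem for textile maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent The Rank Theorem of Bruschek and Hauser for maps between spaces of
power series is derived from a triangular change of variables and {\it one}
application of Euler's identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon k[[x]]^m\ra k[[x]]^p$ be a map between spaces of formal power
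series in $x=(x_1,\ldots,x_n)$, where $k$ is a field of characteristic $0$ and
$m,n,p\geq 1$. One calls $f$ {\it textile} when each coefficient of $f(a)$ is a
polynomial in finitely many coefficients of $a$. Substitution into polynomials,
differentiation and division by a fixed series all give textile maps. The Rank
Theorem provides conditions under which $f$ becomes linear in suitable
coordinates. The purpose of this note is to simplify its proof.
\medskip

Hauser and M\"uller \cite{HM} proved such a theorem for convergent power series.
Bruschek and Hauser \cite{BH} carried the argument over to textile maps and
deduced from it results of Denef--Loeser, Grinberg--Kazhdan--Drinfeld, Tougeron,
Wavrik and Lamel--Mir, among others; see also the thesis \cite{Br}. It is their
version that we prove.
\medskip

Ma \cite[Thm.~1.7]{Ma} treats the analogous problem in Banach spaces. He
proceeds along similar lines, first applying the inverse function theorem and
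then differentiating the transformed map along segments. Hauser and Woblistin
\cite{HW} linearize substitution maps in one variable on strata where a maximal
minor of the Jacobian matrix has constant order. There a transformation of the
source suffices, and no rank condition along curves is needed.
\medskip

To state the theorem, we recall the terminology of \cite{BH}. Write
$\Ce=k[[x]]$, with maximal ideal $\m$ and order function $\ord$. Its elements,
seen as families of coefficients, are the {\it cords}. On subsets of $\Ce^m$,
textile maps are obtained by restriction, and an {\it isomorphism} is a textile
bijection with textile inverse. Composition is written as juxtaposition. A map
$g$ is {\it contractive} on $U\subseteq\Ce^m$ if
$$\ord\,(g(a)-g(b))>\ord\,(a-b)\qquad\text{for all } a\neq b \text{ in } U.$$
A {\it scission} of a linear textile map $\ell\colon\Ce^m\ra\Ce^p$ is a linear
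textile map $\sigma$ in the opposite direction with $\ell\sigma\ell=\ell$. The
tangent map $T_af$ is formed by differentiating each coefficient of $f$.

A {\it curve} is a textile map defined on a neighbourhood $V$ of $0$ in $\Ce$.
Let $J$ be a direct complement of $\im(T_0f)$. One says that
$f\colon U\ra\Ce^p$ has {\it constant rank at $0$ with respect to $J$} if,
whenever $\gamma$ is a curve in $U$ with $\gamma(0)=0$, every curve $\eta$ in
$\Ce^p$ decomposes uniquely as
\begin{equation}\label{eq:rank}
\eta=T_\gamma f\cdot\rho+\tau,
\end{equation}
with a curve $\rho$ in $\Ce^m$ and a curve $\tau$ in $J$. We ask only that the
two summands be unique. Asking that $\rho$ itself be unique is a stronger
hypothesis, which is therefore covered as well.

\begin{Thm}[Rank Theorem, {\cite[Thms.~1.2 and 4.2]{BH}}]\label{thm:intro}
Let $U=\m^l\cdot\Ce^m$, let $f\colon U\ra\Ce^p$ be textile with $f(0)=0$, and
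put $\ell=T_0f$ and $h=f-\ell$. Suppose that $\sigma$ is a scission of $\ell$
satisfying
\begin{itemize}
\item the Order Condition: $\sigma h$ is contractive on $U$;
\item the Rank Condition: $f$ has constant rank at $0$ with respect to
$\ker(\ell\sigma)$.
\end{itemize}
Then $vfu^{-1}=\ell$ for suitable textile maps $u\colon U\ra\Ce^m$ and
$v\colon f(U)\ra\Ce^p$ which are locally invertible at $0$.
\end{Thm}

Our starting point is that $v$ may be taken {\it linear} on $f(U)$. Indeed, the
projection $P=\ell\sigma$ and the map $u=\id+\sigma h$ always satisfy
$Pf=\ell u$. So the real task is to recover $f$ from $Pf$, and this is a question
about a polynomial ring. The Order Condition gives variables $(y,z)$ on $U$ such
that the $y$'s span the same space as the coefficients of $Pf$. The Rank
Condition implies that the Euler operator $E=\sum z_i\,\p/\p z_i$ kills $f$.
Hence $f$ depends on the $y$'s alone.
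\medskip

The proof in \cite{BH} rests on an Inverse Mapping Theorem, for which a sequence
of iterates is shown to converge and its limit to be a right and a left inverse.
It then replaces $f$ by $fu^{-1}$, which requires transporting the Rank
Condition through $u$. Next, radial curves show that all tangent maps of the new
$f$ vanish on $\ker\ell$, and this is integrated to the identity
$f=f\sigma\ell$. In the proof below, back substitution replaces the limit
process. The normalization, the radial curves and the integration are all
replaced by the single equation $Ef=0$ for the original map. No result of
\cite{BH} or \cite{HM} is invoked. One also gains a little: $f$ is linearized on
the whole of $U$ even if $\sigma\ell$ does not preserve $U$, in which case
$f=f\sigma\ell$ can fail (see the first example in section \ref{sec:rank}).
\medskip

Several ingredients are borrowed. The map $u$, the identity $Pf=\ell u$, the use
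of uniqueness in (\ref{eq:rank}) and the shape of the automorphism in Step 3
below come from \cite{BH}, which follows \cite{HM}. That contractive maps are
triangular is stated in \cite[Lemma~2.1]{BH}. Writing all components of a map as
functions of some of them is the idea behind the classical rank theorem.
Triangular substitutions and Euler's operator are standard tools for polynomial
rings, cf.\ \cite{vdE}. Finally, passing to the coordinate ring is not new: that
ring appears in \cite{BH} and \cite{HW}, and \cite[\S1.4]{Br}, which we were not
able to consult, is devoted to the Rank Theorem and polynomial rings.
\medskip

Section \ref{sec:textile} fixes notation, section \ref{sec:rank} contains the
proof, and section \ref{sec:outlook} indicates the limits of the method.

\section{Textile maps and derivations}\label{sec:textile}

\subsection{The coordinate ring}
The coefficients $a_i$ of $a\in\Ce^m$ are indexed by the pairs
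$i=(\alpha,\nu)\in\N^n\times\{1,\ldots,m\}$. Put
$|i|=\alpha_1+\cdots+\alpha_n$ and $I=\{i;\ |i|\geq l\}$. Then
$U=\m^l\cdot\Ce^m$ is the space $k^I$. As $k$ is infinite, the polynomial
functions on $U$ form the polynomial ring
$$R=k[X_i;\ i\in I],\qquad X_i(a)=a_i.$$
A textile map $g$ on $U$ is thus a family of elements $g_j\in R$, its
{\it components}. A {\it system of variables} is an algebraically independent
family generating the $k$-algebra $R$. Any basis of the space
$\bigoplus_{i\in I}kX_i$ of linear forms is one.

\subsection{Derivations}
Let $D$ be a $k$-derivation of $R$, and let $\xi\colon U\ra U$ be the textile
map with components $DX_i$. For a textile map $g$ on $U$, denote by $Dg$ the map
with components $Dg_j$. By the Leibniz rule
$Dg_j=\sum_i (\p g_j/\p X_i)\,DX_i$, which says that
\begin{equation}\label{eq:der}
(Dg)(a)=T_ag\cdot\xi(a)\qquad\text{for all } a\in U.
\end{equation}
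If $P$ is linear and textile, then $D(Pg)=P(Dg)$, since the components of $P$
are finite linear combinations of coordinates.

\section{The Rank Theorem}\label{sec:rank}

We prove Theorem \ref{thm:intro} in the following more precise form.

\begin{Thm}\label{thm:main}
Under the hypotheses of Theorem \ref{thm:intro}, the map $u=\id+\sigma h$ is an
automorphism of $U$, and $P=\ell\sigma$ restricts to an isomorphism
$f(U)\ra\ell(U)$ which extends to an automorphism $v$ of $\Ce^p$. Both $u$ and
$v$ fix $0$, and $vfu^{-1}=\ell$ on all of $U$.
\end{Thm}

\begin{proof}
From $\ell\sigma\ell=\ell$ we get $P^2=P$ and $Pf=\ell+\ell\sigma h=\ell u$.
\smallskip

{\it Step 1: New variables.} By the Order Condition, altering one coefficient
$a_j$ of $a\in U$ does not affect $(\sigma h)_i(a)$ when $|i|\leq|j|$. So the
polynomial $(\sigma h)_i\in R$ involves only the $X_j$ with $|j|<|i|$. For
$|i|<l$ it is therefore constant, equal to $(\sigma h)_i(0)=0$. Hence
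$u(U)\subseteq U$. For $a,b\in U$ the equation $u(a)=b$ reads
$$a_i=b_i-(\sigma h)_i(a_j;\ |j|<|i|),\qquad i\in I.$$
By induction on $|i|$ it has exactly one solution $a$ for each $b$, and every
$a_i$ is a polynomial in the coefficients of $b$. Thus $u$ is an automorphism of
$U$, and $q\mapsto q\circ u$ is an automorphism of $R$.

Among the components of $\ell|_U$ choose a basis $(\ell_j)_{j\in B}$ of their
span, and complete it by variables $(X_i)_{i\in B'}$ to a basis of all linear
forms on $U$. Composing with $u$, we obtain a system of variables
$$y_j=\ell_j\circ u=(Pf)_j\quad(j\in B),\qquad z_i=X_i\circ u\quad(i\in B').$$
Every component of $Pf=\ell u$ is a linear combination of the $y_j$.
\smallskip

{\it Step 2: The $z_i$ do not occur in $f$.} Let $E$ be the derivation of
$R=k[y,z]$ with $Ey_j=0$ and $Ez_i=z_i$, and let $\xi=(EX_i)_{i\in I}$. Since
$P(Ef)=E(Pf)=0$, the map $Ef$ takes its values in $J=\ker P$.

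The parameter domain $V$ of the curves contains some $\m^r$. Match the
coefficients of degree $\geq r$ of $s\in V$ bijectively with the countably
infinite set $I$. This relabelling is a curve $\gamma\colon V\ra U$ with
$\gamma(0)=0$ and $\gamma(V)=U$. By (\ref{eq:der}), the curve
$\eta=(Ef)\circ\gamma$ in $J$ has the two decompositions
$$\eta=T_\gamma f\cdot(\xi\circ\gamma)+0=T_\gamma f\cdot 0+\eta.$$
The Rank Condition forces $\eta=0$, and so $Ef=0$.

Now $E$ multiplies a monomial in $y,z$ by its degree in $z$. As $k$ has
characteristic $0$, each component of $f$ is therefore a polynomial in the
$y_j=(Pf)_j$. These polynomials, read as functions of the coordinates of $\Ce^p$
with index in $B$, form a textile map $\Phi\colon\Ce^p\ra\Ce^p$ with
\begin{equation}\label{eq:factor}
f=\Phi Pf\qquad\text{on } U.
\end{equation}
So $P$ maps $f(U)$ isomorphically onto $\ell u(U)=\ell(U)$, with inverse $\Phi$.
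\smallskip

{\it Step 3: Extension to $\Ce^p$.} Put $N=(\id-P)\Phi P$ and $v=\id-N$. As
$N(c)$ depends only on $Pc$, and $PN=0$, we have $N(c\pm N(c))=N(c)$. Thus $v$
has the inverse $\id+N$. By (\ref{eq:factor}),
$$vf=f-(\id-P)f=Pf=\ell u\qquad\text{on } U.$$
Since $f(0)=0$ and $u(0)=0$, this also gives $v(0)=0$.
\end{proof}

\begin{Rems}
(a) In \cite[Thm.~4.2]{BH} the domain of $f$ is an arbitrary neighbourhood of
$0$, and the assertion is local at $0$. Such a neighbourhood contains some
$\m^l\cdot\Ce^m$, to which both hypotheses restrict, so Theorem \ref{thm:main}
applies. If orders are weighted by a positive linear form $L$, as
\cite[\S2.1]{BH} permits, put $|i|=L(\alpha)$ and $U=\{a;\ \ord_La\geq l\}$.
These sets again form a basis of neighbourhoods of $0$, and only finitely many
indices lie below a given weight. The proof is unchanged.

(b) The Rank Condition served only to obtain $Ef=0$, and the existence of the
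decompositions (\ref{eq:rank}) was not used. Conversely, (\ref{eq:factor})
implies $Ef=0$. Under the Order Condition, this one equation is thus equivalent
to the conclusion of Theorem \ref{thm:main}.

(c) By (\ref{eq:der}), the vector $(Ef)(a)$ lies in $\im(T_af)\cap\ker P$. So
the Rank Condition may be replaced by the vanishing of this intersection for all
$a\in U$, which corresponds to the hypothesis of \cite{Ma}. In particular,
pointwise constant rank with respect to $\ker P$, in the sense of
\cite[\S4.1]{BH}, is enough.
\end{Rems}

\begin{Exs}
1. Let $\Ce=k[[t]]$, $U=\m$ and
$$f(a)=(a_0+a_1)+(2a_0a_1+a_1^2)\,t.$$
Then $\ell(a)=a_0+a_1$ has the scission $\sigma(c)=c_0$, with $\sigma h=0$,
$u=\id$ and $\ker P=\m$. For $a\in U$ and $b\in\Ce$ one finds
$T_af\cdot b=(b_0+b_1)(1+2a_1t)$, so the Rank Condition holds. On $U$ we have
$f(a)=a_1+a_1^2t$, whereas $f\sigma\ell(a)=a_1$. Thus $f=f\sigma\ell$ holds only
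after shrinking $U$ to $\m^2$. The proof above has the single $y$-variable
$X_1$. It gives $\Phi(c)=c_0+c_0^2t$ and $v(c)=c-c_0^2t$, which linearizes $f$
on all of $U$.
\smallskip

2. The assumption on the characteristic in Step 2 is needed. In characteristic
$2$, all tangent maps of $f(a)=a^2$ vanish, so both conditions hold with
$\ell=0$ and $\sigma=0$. But $f$ is not constant on any neighbourhood of $0$.
\end{Exs}

\section{Outlook}\label{sec:outlook}

We end with two related settings which this note does not treat.
\medskip

(a) {\it Coefficients in a ring:} Bruschek and Hauser supplement the Rank
Theorem by variants for families and for test-rings
\cite[Thms.~4.5 and 4.6]{BH}. Over a ring, the span of the components of
$\ell|_U$ need not have a complement, and (\ref{eq:factor}) may then fail unless
$U$ is shrunk. For instance, over $k[\varepsilon]/(\varepsilon^2)$ the map
$$f(a)=(a_0+\varepsilon a_1)+(2a_0a_1+\varepsilon a_1^2)\,t$$
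satisfies both conditions on $U=\{a_0=0\}$ with $\sigma(c)=c_0$, because there
$T_af\cdot b=(b_0+\varepsilon b_1)(1+2a_1t)$. Yet $\varepsilon X_1^2$ is not a
polynomial in $\varepsilon X_1$.
\medskip

(b) {\it Convergent series:} The bases in Step 1 are chosen without regard to
the size of coefficients, so the argument does not yield the analytic theorem of
\cite{HM}. Can they be chosen in such a way that $\Phi$ preserves convergence?

\end{document}
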